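\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fZ}{\mathfrak{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
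\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Class Number Formulas for Integral Group Rings]{On the Class Number of the Integral Group Ring of a Finite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $\Cl(\ZZ G)$ the locally free class group of $\ZZ G$. We prove an exact analytic formula for the order of $\Cl(\ZZ G)$, which becomes a closed formula when $G$ is a symmetric group. For every $G$ of odd order, we deduce that the number of self-dual classes equals the index of the minus part of McCulloh's Stickelberger module, and we express the remaining factor of the class number through an index of cyclotomic units.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:1}

Let $G$ be a finite group, and write $h_G$ for the order of the locally free class group $\Cl(\ZZ G)$. The classes fixed by the duality $M\mapsto\mathrm{Hom}_\ZZ(M,\ZZ)$ form a subgroup $\Cl(\ZZ G)^-$. Denote its order by $h_G^-$, and put $h_G^+:=h_G/h_G^-$.

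If $G$ has odd prime order $p$, then Rim's theorem identifies $\Cl(\ZZ G)$ with the ideal class group of $\QQ(\zeta_p)$, and three classical formulas are available. The analytic class number formula computes $h_G$ from a regulator and Dirichlet $L$-values. Iwasawa \cite{I} showed that $h_G^-$ is the index of the minus part of the Stickelberger ideal. Kummer showed that $h_G^+$ is the index of the cyclotomic units. Sinnott \cite{Si} extended the last two formulas to all cyclotomic fields, where extra powers of $2$ appear.

For group rings, the known formulas mostly concern groups of prime power order. Fr\"ohlich \cite{F1} computed the order of the minus part of the kernel group for abelian $p$-groups, and Kervaire and Murthy \cite{KM} studied the cyclic case in detail. McCulloh \cite{M1} extended Iwasawa's formula to elementary abelian groups. Oliver \cite{O1} obtained order formulas for kernel groups of $p$-groups, in which the Artin cokernel appears. For an individual group one may use the algorithm of Bley and Boltje \cite{BB}.

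Our aim is to extend the first of the three formulas to all finite groups, and the other two to all groups of odd order.

Let $\cC$ be the set of conjugacy classes of $G$, and $z_s$ the order of the centralizer of $s\in G$. Let $\cS$ be a set of representatives for the conjugacy classes of cyclic subgroups of $G$. For $C\in\cS$, let $\Delta_C$ be the quotient of $\mathrm{Aut}(C)=(\ZZ/|C|\ZZ)^\times$ by the image of $N_G(C)$. We regard a character $\psi$ of $\Delta_C$ as a Dirichlet character modulo $|C|$, possibly imprimitive, so that
\[
L(z,\psi)=\sum_{(n,|C|)=1}\psi(n)n^{-z}.
\]
Finally, let $E$ be the image of $K_1(\ZZ G)$ under the reduced norm. It has finite index in the unit group of the maximal order of the center of $\QQ G$, and hence has a regulator $\Reg(E)$. In Section~\ref{s:5}, we prove that:

\begin{thm}\label{thm:A}
Let $G$ be any finite group. Suppose that $G$ has $r$ irreducible characters of Frobenius--Schur indicator $+1$, and $2m$ which are not real-valued. Then
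\[
h_G\Reg(E)=\frac{2|G^{ab}|}{2^{r}(2\pi)^{m}}\prod_{s\in\cC}z_s^{1/2}\prod_{C\in\cS}\Bigg(\frac{\varphi(|C|)}{|C|}\prod_{1\neq\psi\in\widehat{\Delta}_C}L(1,\psi)\Bigg).
\]
\end{thm}

The regulator equals $1$ whenever $K_1(\ZZ G)$ is finite. This covers the symmetric groups, for which the odd part of the class group was studied by Taylor \cite{T1}. We obtain the whole order.

\begin{cor}\label{cor:B}
Let $n\geq2$, and let $p(n)$ be the number of partitions of $n$. Then
\[
|\Cl(\ZZ S_n)|=2^{2-p(n)}\prod_{(\lambda_1,\dots,\lambda_l)\vdash n}\varphi(\lambda_1\lambda_2\cdots\lambda_l).
\]
\end{cor}

For $n=2,\dots,7$, these orders are $1,1,1,2,24,576$.

Next, recall the Stickelberger pairing of McCulloh (see \cite[Section 4]{M2}, and \cite{AM} for non-abelian $G$). If $s\in G$ has eigenvalues $e^{2\pi ix_j}$ with $0\leq x_j<1$ in a representation of character $\chi$, then $\langle\chi,s\rangle:=\sum_jx_j$. Extend this by linearity to the group $R_G$ of virtual characters, and set
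\[
\Theta(\chi):=\sum_{s\in G}\langle\chi,s\rangle s,\hspace{1cm}S_G:=\Theta(R_G)\cap\ZZ G.
\]
The \emph{Stickelberger module} $S_G$ lies in the center $\fZ$ of $\ZZ G$. Let $\fZ^-$ and $S_G^-$ be the subgroups on which $s\mapsto s^{-1}$ acts as $-1$. To our recollection, the question of whether Iwasawa's formula persists for further groups of odd prime power order is due to McCulloh, though we have no printed source for it. In Section~\ref{s:7}, we prove that:

\begin{thm}\label{thm:C}
For every group $G$ of odd order, we have $h_G^-=[\fZ^-:S_G^-]$.
\end{thm}

No correcting power of $2$ is needed, however many primes divide $|G|$. The hypothesis on $|G|$ cannot be omitted, since the quaternion group of order $8$ has $h_G^-=2$ and $\fZ^-=0$. The proof also gives the growth of $h_G^-$.

\begin{cor}\label{cor:D}
As $|G|\to\infty$ through groups of odd order, we have
\[
\log h_G^-\sim\frac14\sum_{1\neq s\in\cC}\log z_s.
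\]
In particular, only finitely many groups of odd order have a given class number.
\end{cor}

For $h_G^+$, we use the subgroup $E_{cyc}$ of $E$ generated by the reduced norms of $\pm G$ and of Hoechsmann's constructible units \cite{H} (see Definition~\ref{def:cyc}). Let $a_G$ be the index of the span of the $\Ind_C^G1$, for $C\in\cS$, in the group of rational-valued virtual characters. Write the center of $\QQ G$ as a product of fields $K_1\times\cdots\times K_k$, and put
\[
b_G:=\prod_{i=1}^k[K_i:\QQ]\Big/\prod_{C\in\cS}|\Delta_C|.
\]
In Section~\ref{s:8}, we prove that:

\begin{thm}\label{thm:E}
For every group $G$ of odd order, we have
\[
h_G^+=a_Gb_G[E:E_{cyc}].
\]
If $G$ is also nilpotent, then $b_G=1$.
\end{thm}

To the best of our knowledge, Theorems~\ref{thm:A}, \ref{thm:C}, and~\ref{thm:E} were previously known only for special families such as those above. They determine orders, and we make no claim about the structure of $\Cl(\ZZ G)$.

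The paper is arranged as follows. Section~\ref{s:2} expresses class numbers through volumes of groups of local determinants. Sections~\ref{s:3} and~\ref{s:4} show that these volumes are the Euler factors of the power maps on $\cC$. This is the main step, and it rests on the integral logarithm of Oliver and Taylor and on Taylor's fixed point theorem. Theorem~\ref{thm:A} follows in Section~\ref{s:5}. We separate $h_G^-$ from $h_G^+$ in Section~\ref{s:6}, and identify them with indices in Sections~\ref{s:7} and~\ref{s:8}.

\medskip
\noindent\textbf{Notation and Conventions.} An element of $G$ and its conjugacy class are denoted by the same letter. We also use the following notation:
\begin{align*}
\Irr&:=\mbox{the set of irreducible complex characters of $G$};\\
Z&:=\mbox{the center $K_1\times\cdots\times K_k$ of $\QQ G$};\\
R\cC&:=\mbox{the free module on $\cC$ over a commutative ring $R$};\\
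\Phi_n&:=\mbox{the linear endomorphism $s\mapsto s^n$ of $R\cC$};\\
c&:=\mbox{the linear involution $s\mapsto s^{-1}$ of $RG$ or $R\cC$}.
\end{align*}
Recall that $k=|\cS|$. For a product $Y$ of number fields, we write $\cO_Y$ for its maximal order, $J(Y)$ for its group of finite id\`eles, and $\zeta_Y^*(1)$ for the leading coefficient at $z=1$ of its Dedekind zeta function. A subscript $p$ on a lattice or an algebra denotes completion at $p$. If $E'$ has finite index in $\cO_Y^\times$, then $\Reg(E')$ is the product of the regulators of the factors of $Y$, multiplied by the index of $E'$ modulo torsion.

\section{Locally Free Class Groups}\label{s:2}

We identify $x\in Z$ with the family $(x_\chi)_{\chi\in\Irr}$ of scalars by which it acts in the irreducible representations. Thus the fields $K_i$ correspond to the Galois orbits on $\Irr$, the real places of $Z$ correspond to the real-valued $\chi$, and
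\[
c(x)_\chi=x_{\overline\chi}=\overline{x_\chi}.
\]
Let $\Det$ denote the reduced norm, so that $\Det(u)_\chi$ is the determinant of $u$ in a representation of character $\chi$. It is defined after any extension of scalars, and it commutes with $c$. Set
\[
U_p:=\Det((\ZZ_pG)^\times),\hspace{1cm}U:=\prod_pU_p.
\]
The group $U_p$ is open in $\cO_{Z,p}^\times$, with equality for $p\nmid|G|$. Let $Z^\sharp$ be the group of $x\in Z^\times$ such that $x_\chi>0$ for all $\chi$ of indicator $-1$. We call the corresponding real places \emph{symplectic}.

\begin{thm}\label{thm:idele}
There is an exact sequence
\[
K_1(\ZZ G)\xrightarrow{\ \Det\ }Z^\sharp\longrightarrow J(Z)/U\longrightarrow\Cl(\ZZ G)\longrightarrow1,
\]
in which $\Det(\alpha)$ represents the locally free ideal $\ZZ G\alpha$ for each id\`ele $\alpha$ of $\QQ G$. In particular, we have $E=Z^\sharp\cap U$. The torsion subgroup of $E$ is $\Det(\pm G)\simeq\{\pm1\}\times G^{ab}$.
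\end{thm}
\begin{proof}
See \cite[Sections 45 and 49]{CR} for the sequence. The last statement is a theorem of Wall \cite{W}; see also \cite[Theorem 7.4]{O2}.
\end{proof}

Pair $x,y\in\QQ G$ by taking the coefficient of $1$ in $x\,c(y)$. The dual of $\ZZ G\alpha$ under this pairing is $\ZZ G\,c(\alpha)^{-1}$. Letting $c$ act on $\Cl(\ZZ G)$ through $J(Z)$, we therefore have
\begin{equation}\label{eq:minus}
\Cl(\ZZ G)^-=\{x\in\Cl(\ZZ G)\mid x\,c(x)=1\}.
\end{equation}

The additive counterpart of $\Det$ is the reduced trace
\[
\tau:\QQ\cC\longrightarrow Z;\hspace{1em}\tau(s):=(\chi(s))_{\chi\in\Irr},
\]
which is a linear isomorphism commuting with $c$. Put $\Lambda:=\tau(\ZZ\cC)\subset\cO_Z$. The discriminant of $\Lambda$ is the square of the determinant of the character table, so it has absolute value $\prod_{s\in\cC}z_s$. Hence $\Lambda_p=\cO_{Z,p}$ for $p\nmid|G|$.

The next definition allows us to treat $h_G$ and $h_G^+$ together.

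\begin{definition}\label{def:H}
Regard $\langle c\rangle$ as a group of order two. A subgroup $H$ of $\langle c\rangle$ is \emph{admissible} if $|H|$ is prime to $|G|$. For such an $H$, put $Y:=Z^H$ and
\[
\Cl_H:=J(Y)/(Y\cap Z^\sharp)U^H.
\]
Let $\delta_H$ be the square root of the absolute value of the discriminant of $\Lambda^H\subset Y$. Let $\mu_p$ be the additive Haar measure on $Y_p$ with $\mu_p(\Lambda_p^H)=1$. Finally, let $r_H$ be the number of non-symplectic real places of $Y$, and $m_H$ the number of complex places.
\end{definition}

Note that $\Cl_1=\Cl(\ZZ G)$. If $H\neq1$, then $|G|$ is odd and there are no symplectic places. We fix an admissible $H$ until the end of Section~\ref{s:5}.

\begin{prop}\label{prop:vol}
With $\fp$ ranging over the primes of $Y$, we have
\[
\frac{|\Cl_H|\Reg(E^H)}{|E^H_{tors}|}=\frac{\delta_H\,\zeta_Y^*(1)}{2^{r_H}(2\pi)^{m_H}}\prod_{p\mid|G|}\frac{\prod_{\fp\mid p}(1-N\fp^{-1})}{\mu_p(U_p^H)}.
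\]
\end{prop}
\begin{proof}
Let $r'$ be the number of symplectic places. By weak approximation, we have an exact sequence
\[
1\to E^H\to\cO_Y^\times\to\{\pm1\}^{r'}\times\prod_{p\mid|G|}\cO_{Y,p}^\times/U_p^H\to\Cl_H\to\Cl(\cO_Y)\to1.
\]
Combining it with the analytic class number formula for the factors of $Y$, we see that the left side of the claim equals
\[
2^{r'}\cdot\frac{|d_Y|^{1/2}\zeta_Y^*(1)}{2^{r_H+r'}(2\pi)^{m_H}}\prod_{p\mid|G|}[\cO_{Y,p}^\times:U_p^H],
\]
where $d_Y$ is the discriminant of $\cO_Y$. Multiplication by a unit preserves $\mu_p$, so
\[
[\cO_{Y,p}^\times:U_p^H]\,\mu_p(U_p^H)=\mu_p(\cO_{Y,p}^\times)=[\cO_{Y,p}:\Lambda_p^H]\prod_{\fp\mid p}(1-N\fp^{-1}).
\]
The product of the $[\cO_{Y,p}:\Lambda_p^H]$ over $p\mid|G|$ is $[\cO_Y:\Lambda^H]=\delta_H/|d_Y|^{1/2}$, and the claim follows.
\end{proof}

\section{Power Maps and Euler Factors}\label{s:3}

For $C\in\cS$, let $\cC_C$ be the set of classes of generators of $C$. These sets partition $\cC$, and $\Delta_C$ acts simply transitively on $\cC_C$. Order $\cS$ by size. Then every $\Phi_n$ is block triangular with respect to
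\begin{equation}\label{eq:blocks}
\CC\cC=\bigoplus_{C\in\cS}\CC\cC_C.
\end{equation}
Its diagonal block at $C$ is translation by $n\in\Delta_C$ if $(n,|C|)=1$, and is zero otherwise. So $\CC\cC_C$ has a basis indexed by the $\psi\in\widehat\Delta_C$, on which this block acts by $\psi(n)$ and $c$ acts by $\psi(-1)$.

\begin{definition}
For a prime $p$, put
\[
P_p(X):=\det\big(1-X\Phi_p\mid(\QQ\cC)^H\big).
\]
Let $\Psi_H$ be the set of pairs $(C,\psi)$ with $C\in\cS$ and $\psi\in\widehat\Delta_C$, where we require $\psi(-1)=1$ if $H\neq1$. Let $\cB$ be the set of isomorphism classes of simple $\Fp G$-modules. Frobenius acts on $\cB$ by twisting, and $c$ acts by duality.
\end{definition}

\begin{lem}\label{lem:euler}
Let $p$ be a prime.
\begin{enumerate}[(a)]
\item We have $P_p(X)=\prod_{(C,\psi)\in\Psi_H}(1-\psi(p)X)$.
\item If $p\nmid|G|$, then $P_p(p^{-z})^{-1}$ is the Euler factor of $\zeta_Y(z)$ at $p$.
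\item If $f_1,\dots,f_l$ are the lengths of the Frobenius orbits on $\cB/H$, then $P_p(X)=\prod_j(1-X^{f_j})$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from the discussion above.

For (b), the map $\tau$ carries $\Phi_p$ to the Frobenius automorphism at $p$ of the abelian fields making up $Y$. These fields are unramified at $p$. Each affords the regular representation of its Galois group by the Normal Basis Theorem, whence the claim.

For (c), the diagonal blocks with $p\mid|C|$ vanish, so we may replace $\cC$ by the set of $p$-regular classes. Brauer characters identify $\CC\cB$ with the space of functions on this set. Under this identification, Frobenius and duality become the transposes of $\Phi_p$ and $c$. Hence $P_p(X)$ may be computed from the permutation action of Frobenius on $(\CC\cB)^H\simeq\CC[\cB/H]$.
\end{proof}

The following operator will be used in Sections~\ref{s:7} and~\ref{s:8}. Let $W\subset\RR\cC$ consist of the elements whose coefficients sum to zero on every $\cC_C$. It is spanned by the $s-s^a$ with $(a,|G|)=1$, and so is stable under all $\Phi_n$. For $x\in W$, the sequence $\Phi_nx$ has period $|G|$ and sums to zero over a period. Thus
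\[
D:=\sum_{n=1}^\infty\frac{\Phi_n}{n}
\]
converges on $W$. It preserves the eigenspaces $W^+$ and $W^-$ of $c$. Let $L_+$ (respectively $L_-$) be the product of the $L(1,\psi)$ over all pairs $(C,\psi)$ with $\psi$ non-trivial and even (respectively odd). Both are positive real numbers.

\begin{lem}\label{lem:D}
We have $\det(D\mid W^\pm)=L_\pm$.
\end{lem}
\begin{proof}
The decomposition (\ref{eq:blocks}) restricts to $W\otimes\CC$, where the summand at $C$ is spanned by the basis vectors with $\psi\neq1$. The diagonal block of $D$ acts on such a vector by $\sum_n\psi(n)/n$.
\end{proof}

\section{Volumes of Local Determinants}\label{s:4}

Fix a prime $p$ dividing $|G|$, so that $p\nmid|H|$. The goal of this section is:

\begin{prop}\label{prop:local}
We have $\mu_p(U_p^H)=P_p(1/p)$.
\end{prop}

Let $\cO$ be the ring of integers of a finite unramified extension of $\QQ_p$. Let $\fr$ be the Jacobson radical of $\ZZ_pG$, so that $\cO\fr$ is that of $\cO G$. Define
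\[
V(\cO):=\Det(1+\cO\fr),
\]
which is an abelian pro-$p$ group.

\begin{lem}\label{lem:tame}
The index of $V(\cO)$ in $\Det((\cO G)^\times)$ is finite and prime to $p$. Moreover, with $f_j$ as in Lemma~\ref{lem:euler} (c), we have
\[
[U_p^H:V(\ZZ_p)^H]=\prod_j(p^{f_j}-1).
\]
\end{lem}
\begin{proof}
The group $K_1(\cO G/\cO\fr)$ is a product of multiplicative groups of finite fields, and $(\cO G)^\times$ surjects onto it. Suppose that $u$ lies in the kernel. After stabilizing and multiplying by elementary matrices, we may replace $u$ by a matrix congruent to $1$ modulo $\cO\fr$. Row reduction then gives $\Det(u)\in V(\cO)$. So there is a surjection
\begin{equation}\label{eq:res}
K_1(\cO G/\cO\fr)\longrightarrow\Det((\cO G)^\times)/V(\cO),
\end{equation}
which proves the first claim.

Now take $\cO=\ZZ_p$. Sending $u$ to the map $M\mapsto\det(u\mid M)$ identifies the left side of (\ref{eq:res}) with the group of Frobenius-equivariant maps $\cB\to\Fp^{\,\times}$, compatibly with $c$. If $\Det(u)\in V(\ZZ_p)$, then $u$ has determinant $1$ on the reduction of every representation in characteristic zero. The decomposition map is surjective \cite[Theorem 33]{Se}, so $\det(u\mid M)=1$ for all $M\in\cB$. Hence (\ref{eq:res}) is an isomorphism.

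Since $p\nmid|H|$, we have $U_p^H/V(\ZZ_p)^H=(U_p/V(\ZZ_p))^H$. This is the group of Frobenius-equivariant maps $\cB/H\to\Fp^{\,\times}$, which has the stated order.
\end{proof}

\begin{definition}
Let $F$ be the Frobenius automorphism of $\cO$. Define $\Phi$ on $\cO[1/p]\cC$ by $\Phi(\sum a_ss):=\sum F(a_s)s^p$. The \emph{integral logarithm} is
\[
\Gamma:V(\cO)\longrightarrow\cO[1/p]\cC;\hspace{1em}\Gamma:=(1-p^{-1}\Phi)\circ\tau^{-1}\circ\log.
\]
\end{definition}

For $u\in1+\cO\fr$, the element $\tau^{-1}(\log\Det(u))$ is the image in $\cO[1/p]\cC$ of the usual series for $\log u$. So $\Gamma$ is the map of Oliver and Taylor studied in \cite[Chapter 6]{O2}. It commutes with $c$ and with the automorphisms of $\cO$.

\begin{thm}\label{thm:OT}
Let $\cO$ be as above, and let $\Pi$ be its Galois group over $\ZZ_p$.
\begin{enumerate}[(a)]
\item For every finite group $G$, we have $\Gamma(V(\cO))\subset\cO\cC$.
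\item If $G$ is a $p$-group, then this inclusion has index at most $2|G^{ab}|$.
\item For every finite group $G$, we have $\Det((\cO G)^\times)^\Pi=\Det((\ZZ_pG)^\times)$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Theorems 6.2 and 6.6]{O2} for (a) and (b). Part (c) is Taylor's fixed point theorem \cite[Theorem 6]{T2}; see also \cite[Theorem 10A]{F2}.
\end{proof}

\begin{lem}\label{lem:bounded}
The kernel and cokernel of $\Gamma:V(\cO)\to\cO\cC$ are finite $p$-groups whose orders are bounded independently of $\cO$.
\end{lem}
\begin{proof}
Two distinct powers of the $\QQ_p$-linear map $\Phi$ coincide, so $p$ is not one of its eigenvalues. Hence the kernel of $\Gamma$ consists of $p$-power roots of unity in $Z\otimes\cO[1/p]$. This algebra is a product of at most $|\cC|$ fields, each of absolute ramification index at most $|\cC|$. This bounds the kernel.

The module $\cO\cC$ is the sum of the images of the $\cO C$ for $C\in\cS$. The reduced norm of $G$ sends the pro-$p$ group $1+\mathrm{rad}(\cO C)$ into $V(\cO)$ by Lemma~\ref{lem:tame}, and this is compatible with the maps $\Gamma$ for $C$ and $G$. It is therefore enough to bound the cokernel for a cyclic group $C$.

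Write $C=C'\times P$, where $P$ is the Sylow $p$-subgroup. Then $\cO C'$ is a product of at most $|C'|$ unramified rings $\cO'$. On $\cO C'$, the map $\Phi$ is a ring endomorphism lifting the $p$-th power map. It thus preserves each $\cO'$ and acts on it as Frobenius. The bound now follows from Theorem~\ref{thm:OT} (b), applied to each $\cO'P$.
\end{proof}

For $H=1$, the next lemma can also be read off from Oliver's description of $K_1(\ZZ_pG)$ in \cite[Chapter 12]{O2}. We need it on the $H$-invariants as well. The argument below is modelled on Lang's theorem for isogenies over finite fields.

\begin{lem}\label{lem:kercoker}
The kernel and cokernel of $\Gamma:V(\ZZ_p)^H\to(\ZZ_p\cC)^H$ have the same order.
\end{lem}
\begin{proof}
Let $\cO$ have degree $p^n$ over $\ZZ_p$. Write $\Pi$ for its cyclic Galois group and $N$ for the norm of $\Pi$. Theorem~\ref{thm:OT} (c) and Lemma~\ref{lem:tame} give $V(\cO)^\Pi=V(\ZZ_p)$.

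First we show that $N(V(\cO))=V(\ZZ_p)$. Choose $a\in\cO$ of trace $1$. For $j\geq1$ and $x\in\fr^j$, we have
\[
N(\Det(1+ax))=\Det\Big(\prod_{\sigma\in\Pi}(1+\sigma(a)x)\Big).
\]
The product on the right lies in $\ZZ_p[x]$ and is congruent to $1+x$ modulo $\fr^{j+1}$. So the closed subgroup of those $u\in1+\fr$ with $\Det(u)\in N(V(\cO))$ meets every coset in $(1+\fr^j)/(1+\fr^{j+1})$, for every $j$. It is therefore all of $1+\fr$.

In terms of Tate cohomology, this says that $\widehat H^0(\Pi,V(\cO))=0$. The module $\cO\cC$ is free over $\ZZ_p\Pi$, so Lemma~\ref{lem:bounded} shows that $V(\cO)$ has Herbrand quotient $1$. Hence all Tate cohomology groups of $\Pi$ vanish on $V(\cO)$ and on $\cO\cC$. The same holds for their direct summands in the exact sequence
\begin{equation}\label{eq:four}
0\longrightarrow T_n\longrightarrow V(\cO)^H\xrightarrow{\ \Gamma\ }(\cO\cC)^H\longrightarrow Q_n\longrightarrow0,
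\end{equation}
which defines $T_n$ and $Q_n$. It follows that $\widehat H^{-1}(\Pi,Q_n)\simeq\widehat H^1(\Pi,T_n)$.

Taking invariants in (\ref{eq:four}) gives $T_0=T_n^\Pi$. The norm identifies the coinvariants of the two middle terms with their invariants, so taking coinvariants gives $Q_0\simeq(Q_n)_\Pi$.

By Lemma~\ref{lem:bounded}, the $p$-groups $T_n$ and $Q_n$ have bounded order, so $\Pi$ acts on them through a quotient of bounded order. For $n$ large, both are therefore killed by $N$. Then $T_0=\widehat H^0(\Pi,T_n)$ and $Q_0\simeq\widehat H^{-1}(\Pi,Q_n)$. A finite module has Herbrand quotient $1$, and we conclude that
\[
|T_0|=|\widehat H^0(\Pi,T_n)|=|\widehat H^1(\Pi,T_n)|=|Q_0|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Put $V:=V(\ZZ_p)^H$, and transport $\mu_p$ to $(\QQ_p\cC)^H$ by $\tau$. The logarithm has kernel $T_0$ on $V$, and preserves $\mu_p$ on a small open subgroup. Hence
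\[
\mu_p(V)=|T_0|\,\mu_p(\log V).
\]
The map $1-p^{-1}\Phi_p$ has determinant $P_p(1/p)$ on $(\QQ_p\cC)^H$. By Lemma~\ref{lem:euler} (c), it thus multiplies volumes by $p^f$, where $f:=\sum_jf_j$. So
\[
p^f\mu_p(\log V)=\mu_p(\Gamma(V))=|Q_0|^{-1}.
\]
Lemma~\ref{lem:kercoker} now gives $\mu_p(V)=p^{-f}$. By Lemma~\ref{lem:tame}, we obtain
\[
\mu_p(U_p^H)=p^{-f}\prod_j(p^{f_j}-1)=P_p(1/p).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{s:5}

We prove the following statement, which includes the case $H\neq1$.

\begin{thm}\label{thm:H}
For every admissible $H$, we have
\[
\frac{|\Cl_H|\Reg(E^H)}{|E^H_{tors}|}=\frac{\delta_H}{2^{r_H}(2\pi)^{m_H}}\prod_{C\in\cS}\frac{\varphi(|C|)}{|C|}\prod_{\substack{(C,\psi)\in\Psi_H\\\psi\neq1}}L(1,\psi).
\]
\end{thm}
\begin{proof}
For $\mathrm{Re}(z)>1$, Lemma~\ref{lem:euler} (a) and (b) give
\[
\prod_{(C,\psi)\in\Psi_H}L(z,\psi)=\prod_pP_p(p^{-z})^{-1}=\zeta_Y(z)\prod_{p\mid|G|}\frac{\prod_{\fp\mid p}(1-N\fp^{-z})}{P_p(p^{-z})}.
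\]
The $L$-function of the trivial character modulo $|C|$ has residue $\varphi(|C|)/|C|$ at $z=1$. Take leading coefficients there, and apply Propositions~\ref{prop:vol} and~\ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $H=1$ in Theorem~\ref{thm:H}. Then $r_H=r$, $m_H=m$, and $\delta_H=\prod_sz_s^{1/2}$. Moreover, we have $|E_{tors}|=2|G^{ab}|$ by Theorem~\ref{thm:idele}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
All representations of $S_n$ are defined over $\QQ$. So $r=p(n)$, $m=0$, $\Reg(E)=1$, and every $\Delta_C$ is trivial. Also $|S_n^{ab}|=2$. By \cite[Corollary 6.5]{J}, the determinant of the character table has absolute value
\[
\prod_{s\in\cC}z_s^{1/2}=\prod_{(\lambda_1,\dots,\lambda_l)\vdash n}\lambda_1\cdots\lambda_l.
\]
If $C$ is generated by an element of cycle type $(\lambda_1,\dots,\lambda_l)$, then $|C|$ has the same prime divisors as $\lambda_1\cdots\lambda_l$. Hence $\lambda_1\cdots\lambda_l\cdot\varphi(|C|)/|C|=\varphi(\lambda_1\cdots\lambda_l)$, and Theorem~\ref{thm:A} gives the claim.
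\end{proof}

\begin{remark}
For $H=1$, Lemma~\ref{lem:euler} (c) shows that the Euler product above is $\prod_M(1-|\mathrm{End}(M)|^{-z})^{-1}$, taken over all simple $\ZZ G$-modules. This is the Hasse zeta function of $\ZZ G$ in the sense of Fukaya \cite{Fu}.
\end{remark}

\section{Self-Dual Classes}\label{s:6}

From now on, we assume that $|G|$ is odd and take $H=\langle c\rangle$. No non-trivial class or irreducible character of $G$ is real. Choose representatives $s_1,\dots,s_m$ and $\chi_1,\dots,\chi_m$ for the pairs $\{s,s^{-1}\}$ and $\{\chi,\overline\chi\}$ of non-trivial classes and characters. The algebra $Z$ is the product of $\QQ$ and $t:=k-1$ imaginary abelian fields. So $Y=Z^H$ is totally real of degree $m+1$, and $E$ has rank $m-t$.

\begin{lem}\label{lem:unit}
Let $x\in Z^\times$ be such that $x/c(x)\in E$. Then $x\in\Det(G)Y^\times$. In particular, we have $E=\Det(G)\times E^H$ and $|E^H_{tors}|=2$.
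\end{lem}
\begin{proof}
The unit $x/c(x)$ has absolute value $1$ at every $\chi$, so it is torsion by Kronecker's theorem. It equals $1$ at the trivial character, so it lies in $\Det(G)$ by Theorem~\ref{thm:idele}. This group has odd order, and $c$ acts on it by inversion. Hence $x/c(x)=g/c(g)$ for some $g\in\Det(G)$, and then $xg^{-1}\in Y^\times$. The remaining claims follow because $\Det(G)\cap Y^\times=1$.
\end{proof}

\begin{prop}\label{prop:plus}
We have $h_G^+=|\Cl_H|$.
\end{prop}
\begin{proof}
The endomorphism $x\mapsto x\,c(x)$ of $\Cl(\ZZ G)$ factors as
\[
\Cl(\ZZ G)\xrightarrow{\ \nu\ }\Cl_H\xrightarrow{\ \iota\ }\Cl(\ZZ G),
\]
where $\iota$ is induced by $J(Y)\subset J(Z)$. By (\ref{eq:minus}), it suffices to show that $\iota$ is injective and $\nu$ is surjective.

Suppose that $y\in J(Y)$ equals $xu$ with $x\in Z^\times$ and $u\in U$. Then $x/c(x)=c(u)/u$ lies in $E$. By Lemma~\ref{lem:unit}, we may move an element of $\Det(G)$ from $x$ to $u$ and assume that $x\in Y^\times$. Then $u\in U^H$, so $\iota$ is injective.

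Next, we have $J(\QQ)=\QQ^\times\widehat\ZZ^\times$ and $\Det(\widehat\ZZ^\times)\subset U^H$. So every class in $\Cl_H$ has a representative equal to $1$ at the trivial character. Let $K$ be one of the imaginary factors of $Z$, with maximal real subfield $K^+$. By class field theory, the norms from $K$ have index two in the id\`ele class group of $K^+$. The other coset contains an id\`ele supported at a real place, since such a place ramifies in $K$. Discarding the infinite components, we get $J(K^+)=(K^+)^\times N_{K/K^+}J(K)$. Hence $\nu$ is surjective.
\end{proof}

Put $\delta:=\prod_{l=1}^mz_{s_l}^{1/2}$ and $X_-:=(\chi_j(s_l)-\chi_j(s_l^{-1}))_{j,l}$. Let $X_+$ be the matrix of values of $1,\chi_1,\dots,\chi_m$ on the basis $1,s_1+s_1^{-1},\dots,s_m+s_m^{-1}$ of $(\ZZ\cC)^H$. Column orthogonality gives
\begin{align*}
\overline{X_-}^{\,T}X_-&=\diag(z_{s_1},\dots,z_{s_m});\\
X_+^T\diag(1,2,\dots,2)X_+&=\diag(|G|,2z_{s_1},\dots,2z_{s_m}).
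\end{align*}
Therefore
\begin{equation}\label{eq:delta}
|\det X_-|=\delta,\hspace{1cm}\delta_H=|G|^{1/2}\delta,\hspace{1cm}\delta_1=|G|^{1/2}\delta^2.
\end{equation}

\begin{prop}\label{prop:pm}
With $\kappa:=\prod_{C\in\cS}\varphi(|C|)/|C|$, we have
\begin{align}
\label{eq:hplus}h_G^+\Reg(E^H)&=2^{-m}\delta_H\kappa L_+;\\
\label{eq:hminus}h_G^-&=2^t|G^{ab}|\,\delta L_-/(2\pi)^m.
\end{align}
\end{prop}
\begin{proof}
We have $r_H=m+1$ and $m_H=0$. So (\ref{eq:hplus}) follows from Theorem~\ref{thm:H}, Lemma~\ref{lem:unit}, and Proposition~\ref{prop:plus}. Since $r=1$, Theorem~\ref{thm:A} reads
\[
h_G\Reg(E)=|G^{ab}|\,\delta_1\kappa L_+L_-/(2\pi)^m.
\]
The groups $E$ and $E^H$ agree modulo torsion, and complex places have weight two in a regulator. Hence $\Reg(E)=2^{m-t}\Reg(E^H)$. Dividing by (\ref{eq:hplus}) and using (\ref{eq:delta}), we obtain (\ref{eq:hminus}).
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{s:7}

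View a central element of $\QQ G$ as the class function given by its coefficients. Evaluation at $s_1,\dots,s_m$ identifies $\fZ^-$ with $\ZZ^m$. Since $\langle\overline\chi,s\rangle=\langle\chi,s^{-1}\rangle$, the functions
\[
\theta_j:=\tfrac12\Theta(\chi_j-\overline\chi_j)\hspace{1cm}(1\leq j\leq m)
\]
are odd, which is to say that they lie in $\QQ\fZ^-$.

\begin{lem}\label{lem:det}
We have $|\det(\theta_j(s_l))_{j,l}|=\delta L_-/(2\pi)^m$. In particular, the $\theta_j$ form a basis of $\QQ\fZ^-$.
\end{lem}
\begin{proof}
An eigenvalue $e^{2\pi ix}$ of $s$ contributes $x-\frac12$ to $\theta_j(s)$ if $0<x<1$, and contributes $0$ if $x=0$. In both cases this equals $-\pi^{-1}\sum_{n\geq1}\sin(2\pi nx)/n$. Summing over the eigenvalues yields
\[
\theta_j(s)=-\frac1{2\pi i}\sum_{n=1}^\infty\frac{\chi_j(s^n)-\chi_j(s^{-n})}n=-\frac1{2\pi i}\chi_j\big(D(s-s^{-1})\big).
\]
The $s_l-s_l^{-1}$ form a basis of $W^-$. So $(\theta_j(s_l))$ is the product of $-(2\pi i)^{-1}X_-$ and the matrix of $D$ in this basis. Now apply Lemma~\ref{lem:D} and (\ref{eq:delta}).
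\end{proof}

Let $B$ be the group of virtual characters whose multiplicities sum to zero on every Galois orbit in $\Irr$.

\begin{lem}\label{lem:B}
The odd functions in $\Theta(R_G)$ are exactly the elements of $\Theta(B)$. They form a subgroup of index $2^t$ in $\bigoplus_j\ZZ\theta_j$.
\end{lem}
\begin{proof}
Let $(\ ,\ )$ be the inner product of characters. Counting the eigenvalues of $s$ different from $1$, we find that
\[
\langle\chi,s\rangle+\langle\chi,s^{-1}\rangle=\chi(1)-(\chi,\Ind_{\langle s\rangle}^G1)=-(\chi-\chi(1)1,\Ind_{\langle s\rangle}^G1).
\]
By Artin's induction theorem, the $\Ind_{\langle s\rangle}^G1$ have the same $\QQ$-span as the sums over the Galois orbits in $\Irr$. Thus $\Theta(\chi)$ is odd if and only if $\chi-\chi(1)1\in B$. The elements of $B$ have degree zero, and $\Theta(1)=0$. This proves the first claim.

Let $\chi=\sum_j(u_j\chi_j+v_j\overline\chi_j)$ lie in $B$. Since $\Theta(\chi)$ is odd, we have
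\[
\Theta(\chi)=\tfrac12\Theta(\chi-\overline\chi)=\sum_j(u_j-v_j)\theta_j.
\]
The only conditions on the integers $u_j,v_j$ are that $\sum(u_j+v_j)=0$ on each of the $t$ non-trivial orbits. So the vectors $(u_j-v_j)$ which occur are exactly those with an even sum on each of these orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $(\det\chi)(s)=e^{2\pi i\langle\chi,s\rangle}$. Hence, as observed by McCulloh, the function $\Theta(\chi)$ is integral if and only if $\det\chi=1$. Together with Lemma~\ref{lem:B}, this gives
\[
\Theta(B)/S_G^-\simeq\det(B)\subset\mathrm{Hom}(G,\CC^\times).
\]
For a linear character $\phi$, the element $\phi-\overline\phi$ of $B$ has determinant $\phi^2$. Since $|G|$ is odd, the inclusion is therefore an equality. By Lemmas~\ref{lem:det} and~\ref{lem:B}, we conclude that
\[
[\fZ^-:S_G^-]=|G^{ab}|\cdot2^t\cdot\delta L_-/(2\pi)^m.
\]
This equals $h_G^-$ by (\ref{eq:hminus}).
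\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The right side of the claim is $\log\delta$. Let $\epsilon>0$. Siegel's theorem and the classical bounds for $L(1,\psi)$ give
\[
\big|\log|L(1,\psi)|\big|\leq\epsilon\log|C|+O_\epsilon(1)
\]
for all non-trivial $\psi$ modulo $|C|$. The number of odd $\psi\in\widehat\Delta_C$ equals the number of $s_l$ in $\cC_C$, and these satisfy $z_{s_l}\geq|C|$. Hence $|\log L_-|\leq2\epsilon\log\delta+O_\epsilon(m)$. Since $t\leq m$ and $|G^{ab}|\leq2m+1$, it follows from (\ref{eq:hminus}) that
\[
|\log h_G^--\log\delta|\leq2\epsilon\log\delta+O_\epsilon(m).
\]
The class equation gives $\sum_lz_{s_l}^{-1}\leq1/2$, so $\log\delta\geq\frac m2\log(2m)$ by the inequality of arithmetic and geometric means. Finally, only finitely many groups have a given number of conjugacy classes, by a theorem of Landau. Thus $m\to\infty$, and the claim follows.
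\end{proof}

\section{Proof of Theorem~\ref{thm:E}}\label{s:8}

We first recall the units of \cite{H}.

\begin{definition}\label{def:cyc}
Let $s\in G$ have order $d>1$. Let $a,b,b'$ be positive integers prime to $d$ with $bb'\equiv1\pmod d$, and put
\[
u_{a,b}(s):=\Big(\sum_{i=0}^{b-1}s^{ai}\Big)\Big(\sum_{i=0}^{b'-1}s^{bi}\Big)-\frac{bb'-1}d\sum_{i=0}^{d-1}s^i.
\]
Define $E_{cyc}$ to be the group generated by $\Det(\pm G)$ and all $\Det(u_{a,b}(s))$.
\end{definition}

The element $u_{a,b}(s)$ has augmentation $1$. Under a character $s\mapsto\zeta\neq1$ of $\langle s\rangle$, it maps to the cyclotomic unit
\begin{equation}\label{eq:cyc}
\frac{(1-\zeta^{ab})(1-\zeta)}{(1-\zeta^a)(1-\zeta^b)}.
\end{equation}
It is thus a unit in the maximal order of $\QQ\langle s\rangle$, and hence in $\ZZ\langle s\rangle$. So $E_{cyc}\subset E$.

Identify $Y\otimes\RR$ with $\RR^{m+1}$ using $1,\chi_1,\dots,\chi_m$. Let $\Tr:\RR^{m+1}\to\RR^k$ be given by the traces of the $k$ factors of $Y$. We measure volumes in $\ker(\Tr)$ by omitting one coordinate for each factor. Define
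\[
\ell:E\longrightarrow\ker(\Tr);\hspace{1em}\ell(x):=(\log|x_\chi|)_\chi.
\]
By Lemma~\ref{lem:unit}, the lattice $\ell(E)$ has covolume $\Reg(E^H)$.

Let $\rho_1,\dots,\rho_k$ be the sums over the Galois orbits in $\Irr$. Let $A$ be the square matrix whose $(i,C)$ entry is the value of $\rho_i$ on a generator of $C\in\cS$.

\begin{lem}\label{lem:A}
We have $\kappa\,|\det A|=a_G\prod_i[K_i:\QQ]$.
\end{lem}
\begin{proof}
The $\rho_i$ are orthogonal, and $(\rho_i,\rho_i)=[K_i:\QQ]$. The proportion of elements of $G$ generating a conjugate of $C$ is $\varphi(|C|)/|N_G(C)|$. Hence
\[
(\det A)^2\prod_{C\in\cS}\frac{\varphi(|C|)}{|N_G(C)|}=\prod_i[K_i:\QQ].
\]
The $\rho_i$ form a basis of the rational-valued virtual characters. The table of values of the $\Ind_C^G1$ is triangular with diagonal entries $[N_G(C):C]$, so
\[
a_G\,|\det A|=\prod_{C\in\cS}[N_G(C):C].
\]
Multiply the first identity by $a_G$ and substitute the second.
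\end{proof}

\begin{lem}\label{lem:covol}
The group $\ell(E_{cyc})$ is a lattice in $\ker(\Tr)$ of covolume
\[
2^{-m}\delta_HL_+\,|\det A|^{-1}\prod_{C\in\cS}|\Delta_C|.
\]
\end{lem}
\begin{proof}
For $s\neq1$, the vector $\Tr(\tau(s+s^{-1}))$ has entry $\rho_i(s)$ at each non-trivial orbit, and $2$ at the trivial one. The vector $\Tr(\tau(1))$ has entries $\rho_i(1)/2$ and $1$, respectively. So $\Tr(\Lambda^H)$ is spanned by the columns of the matrix obtained from $A$ by doubling one row and halving one column. It has covolume $|\det A|$, which is non-zero by Lemma~\ref{lem:A}. It also follows that $\ker(\Tr)=\tau(W^+)$. Putting $I:=W^+\cap\ZZ\cC$, we deduce that $\tau(I)$ has covolume $\delta_H/|\det A|$.

We have $I=\bigoplus_{C\neq1}I_C$, where $I_C$ is identified with the augmentation ideal of $\ZZ[\Delta_C/\{\pm1\}]$ by choosing a generator of $C$. The elements
\[
y_{a,b}(s):=(\Phi_a-1)(\Phi_b-1)(s+s^{-1}),
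\]
with $s,a,b$ as in Definition~\ref{def:cyc}, span $I':=\bigoplus_{C\neq1}I_C^2$. The quotient $I_C/I_C^2\simeq\Delta_C/\{\pm1\}$ has order $|\Delta_C|/2$. Therefore
\[
[I:I']=2^{-t}\prod_{C\in\cS}|\Delta_C|.
\]

For a root of unity $\zeta\neq1$, we have $\log|1-\zeta|=-\frac12\sum_{n\geq1}(\zeta^n+\zeta^{-n})/n$. Apply this to (\ref{eq:cyc}) and sum over the eigenvalues of $s$ in each representation. We obtain
\[
\ell(\Det(u_{a,b}(s)))=-\tfrac12\tau(Dy_{a,b}(s)),
\]
since the eigenvalue $1$ contributes zero to both sides. Thus $\ell(E_{cyc})=\frac12\tau(DI')$. As $\dim W^+=m-t$, Lemma~\ref{lem:D} shows that its covolume is
\[
2^{-(m-t)}L_+\cdot[I:I']\cdot\delta_H/|\det A|,
\]
which is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
The group $E_{cyc}$ contains $E_{tors}=\ker(\ell)$. So the covolume in Lemma~\ref{lem:covol} equals $[E:E_{cyc}]\Reg(E^H)$. Comparing with (\ref{eq:hplus}) and using Lemma~\ref{lem:A}, we obtain
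\[
\frac{h_G^+}{[E:E_{cyc}]}=\frac{\kappa\,|\det A|}{\prod_{C\in\cS}|\Delta_C|}=a_Gb_G.
\]

The numbers $[K_i:\QQ]$ and $|\Delta_C|$ are the lengths of the orbits of $(\ZZ/|G|\ZZ)^\times$ on $\Irr$ and on $\cC$, respectively. If $G$ is a $p$-group, then the acting group is cyclic because $p$ is odd. The two actions are then isomorphic by Brauer's permutation lemma. For nilpotent $G$, both actions are products of those for the Sylow subgroups, so they are again isomorphic. Hence $b_G=1$ in this case.
\end{proof}

\end{document}
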